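\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mythm}{Theorem}
\newtheorem*{mydef}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dr}{\mathbf{d}}
\newcommand{\E}{\underline{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[The obstruction to representations up to homotopy]{A short proof of the
Pontryagin obstruction to representations up to homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives an elementary proof of the following theorem of Jotz Lean:
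if a Lie algebroid is represented up to homotopy on a graded vector bundle of
finite rank, then the alternating sums of the Pontryagin characters of the
summands are zero. Up to strictly triangular terms, the curvatures of the even
and of the odd summands are $-QP$ and $-PQ$ for two matrices $P$ and $Q$ over a
commutative ring. Their powers therefore have the same traces.

The same observation also yields further obstructions, which depend on the
ranks of the summands.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Representations up to homotopy of Lie algebroids, in the sense of Arias Abad and
Crainic \cite{ArCr12} and of Gracia-Saz and Mehta \cite{GrMe10}, are flat
superconnections \cite{Quillen85} of total degree one. Jotz Lean showed in
\cite{Jotz19} that their existence constrains the characteristic classes of the
underlying vector bundles, and applied this to ideals in Lie algebroids. This
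paper reduces that constraint to the identity $\tr(PQ)=\tr(QP)$.

\subsection*{The obstruction theorem}
Throughout, $A\to M$ is a Lie algebroid and
$\E=E_0[0]\oplus\ldots\oplus E_{n-1}[n-1]$ is a graded vector bundle of finite
rank over $M$. An element of $\Omega^p(A,E_i)$ has \emph{form degree} $p$ and
\emph{total degree} $p+i$.

\begin{mydef}[\cite{ArCr12,GrMe10}]
An \textbf{$n$-representation} of $A$ on $\E$ is a linear operator $\D$ of total
degree $1$ on $\Omega(A,\E)$ such that $\D^2=0$ and
\begin{equation}\label{leibniz}
\D(\alpha\wedge\eta)=\dr_A\alpha\wedge\eta+(-1)^p\alpha\wedge\D\eta
\end{equation}
whenever $\alpha\in\Omega^p(A)$ and $\eta\in\Omega(A,\E)$.
\end{mydef}

Write $\sigma^l_A(E)\in H^{2l}(A)$ for the $l$-th $A$-Pontryagin character of a
vector bundle $E$. The following is Theorem 1 of \cite{Jotz19}, with the case
$l=1$ included (see Theorem \ref{main} below).

\begin{mythm}\label{intro_main}
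If $A$ has an $n$-representation on $\E$, then for every $l\geq1$
\[
\sum_{i=0}^{n-1}(-1)^i\sigma_A^l(E_i)=0\in H^{2l}(A).
\]
\end{mythm}

The proof in \cite{Jotz19} follows Quillen \cite{Quillen85} and Mehta
\cite{Mehta14}. It sets up a Chern--Weil theory for superconnections, with a
graded trace, a Bianchi identity and a transgression formula. It then compares
$\D$ with a degree-preserving connection.

The closest earlier work is by Crainic \cite{Crainic00a,Crainic00b}, who proved
the analogous theorem for a different notion of representation up to homotopy.
His proof of \cite[Lemma 4]{Crainic00b} needs no transgression, and it can be
adapted to Theorem \ref{intro_main}. One makes the endomorphism-valued forms into
a superalgebra, with the supercommutator $[\partial,\cdot\,]$ as a derivation,
where $\partial$ is the differential of the underlying complex. One then checks
that the image of this derivation is an ideal in its kernel, concludes that all
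powers of the curvature lie in the image, and uses that the supertrace kills
supercommutators. In particular, the idea that the vanishing holds already for
differential forms is Crainic's.

The proof given here dispenses with both the transgression and the
superalgebra. Let $R$ be the curvature of the ordinary connection contained in
$\D$, and let $\omega$ be the $2$-form component of $\D$. Then
\[
(\partial+\omega)^2=-R+\omega^2 .
\]
The right-hand side is triangular with diagonal $-R$. The left-hand side is $QP$
on the even summands and $PQ$ on the odd ones. Taking ordinary traces of powers
finishes the proof.

Both ingredients are borrowed from other subjects. Adding a homotopy to a
differential, so that the square is triangular, is how the torsion of a
contractible complex is defined \cite[\S15]{Cohen73}. The cancellation between
$QP$ and $PQ$ is the one used by McKean and Singer \cite{McSi67}. The
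contribution of this paper is to apply them with the curvature in place of the
identity map or the Laplacian.

\subsection*{Further obstructions}
The same computation, with determinants instead of traces, gives a statement on
the total $A$-Pontryagin classes $p_A(E_i)$ that does not follow from Theorem
\ref{intro_main} (see Theorem \ref{finer} and Example \ref{cp2}).

\begin{mythm}\label{intro_finer}
If $A$ has an $n$-representation on $\E$, then for $0\leq m\leq n-1$ the class
$\prod_{i=0}^m p_A(E_i)^{(-1)^{m-i}}$ has no component of degree greater than
$2\min\{\operatorname{rank}E_m,\operatorname{rank}E_{m+1}\}$, where $E_n=0$.
\end{mythm}

The versions of Bott's vanishing theorem for subalgebroids in \cite{Jotz19} are
separate results, and are not treated here.

\subsection*{Outline of the paper}
Section \ref{prelim} fixes notation. Section \ref{proof_sec} contains the whole
proof of Theorem \ref{intro_main}, followed by its consequences for
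$2$-representations. Section \ref{finer_sec} proves Theorem \ref{intro_finer}.

\section{Preliminaries}\label{prelim}
This section collects the standard notation and definitions needed to state the
results.

\subsection{Matrices of even forms}
For a vector bundle $E\to M$, set
\[
\Omega(A,E)=\Gamma(\wedge^\bullet A^*\otimes E)
=\Omega(A)\otimes_{C^\infty(M)}\Gamma(E).
\]
Forms of even degree with values in a bundle $\Hom(E,F)$ are composed by the rule
$(\alpha\otimes\phi)(\beta\otimes\psi)=(\alpha\wedge\beta)\otimes\phi\psi$. At a
point $x\in M$, and in bases of the fibres, they are matrices over the
\emph{commutative} ring $\wedge^{\ev}A_x^*$. Traces and determinants thus have
their usual meaning and properties.

In particular, let $P$ and $Q$ be even forms with values in $\Hom(E,F)$ and
$\Hom(F,E)$, respectively. Moving the first factor to the end gives
\begin{equation}\label{cyclic}
\tr\bigl((QP)^l\bigr)=\tr\bigl((PQ)^l\bigr)\qquad\text{for } l\geq 1.
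\end{equation}
Sylvester's identity
\begin{equation}\label{sylvester}
\det(1+QP)=\det(1+PQ)
\end{equation}
holds as well, since both sides equal
$\det\left(\begin{smallmatrix}1&-Q\\P&1\end{smallmatrix}\right)$ by block
elimination. It is not needed for Theorem \ref{intro_main}.

\subsection{Connections and Pontryagin characters}
An $A$-connection on $E$ is a linear map $\nabla\colon\Gamma(E)\to\Omega^1(A,E)$
with $\nabla(fe)=\dr_Af\otimes e+f\nabla e$ for $f\in C^\infty(M)$ and
$e\in\Gamma(E)$. It extends to $\Omega(A,E)$ by
\[
\dr_\nabla(\alpha\otimes e)=\dr_A\alpha\otimes e+(-1)^p\alpha\wedge\nabla e,
\qquad\alpha\in\Omega^p(A),
\]
and its curvature $R\in\Omega^2(A,\End(E))$ is given by $Re=\dr_\nabla\nabla e$.
The \textbf{$A$-Pontryagin characters} and the \textbf{total $A$-Pontryagin
class} of $E$ are
\[
\sigma_A^l(E)=\bigl[\tr(R^l)\bigr],\qquad
p_A(E)=\bigl[\det\bigl(1+\tfrac{1}{2\pi}R\bigr)\bigr].
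\]
These forms are closed and their classes are the same for all $A$-connections on
$E$ \cite{Fernandes02}. This classical fact serves only to give the symbols
$\sigma^l_A(E)$ and $p_A(E)$ a meaning: the proofs below establish identities
between forms without it. The constant $\frac1{2\pi}$ plays no role, and may be
replaced by the constant $\frac{\sqrt{-1}}{2\pi}$ used in \cite{Jotz19}.

\section{Pontryagin forms of a representation up to homotopy}\label{proof_sec}
This section extracts two equations from $\D^2=0$ and deduces Theorem
\ref{intro_main} from them. Set $E_i=0$ for $i<0$ and for $i\geq n$.

\subsection{Two components of the flatness equation}
Let $\D$ be an $n$-representation of $A$ on $\E$. For $e\in\Gamma(E_i)$, sort
$\D e$ by form degree:
\[
\D e=\partial e+\nabla e+\omega e+\ldots,
\]
with $\partial e\in\Gamma(E_{i+1})$, $\nabla e\in\Omega^1(A,E_i)$ and
$\omega e\in\Omega^2(A,E_{i-1})$. Here and in the next proof, dots stand for
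terms of form degree at least $3$.

In $\D(fe)=\dr_Af\otimes e+f\D e$, the term $\dr_Af\otimes e$ has form degree
$1$. Hence $\nabla$ is an $A$-connection on each $E_i$, while $\partial$ and
$\omega$ are $C^\infty(M)$-linear. So $\partial$ is a $0$-form and $\omega$ is a
$2$-form, both with values in the endomorphisms of $\bigoplus_iE_i$. Let $R_i$ be
the curvature of $\nabla$ on $E_i$, and let $R=\bigoplus_iR_i$.

The next lemma is well known \cite{ArCr12}; its proof is included for
completeness.

\begin{lemma}\label{components}
The forms $\partial$, $\omega$ and $R$ satisfy $\partial^2=0$ and
$\partial\omega+\omega\partial=-R$.
\end{lemma}

\begin{proof}
By \eqref{leibniz}, $\D$ sends a form $\eta$ of form degree $p$ to
$(-1)^p\partial\eta+\dr_\nabla\eta$ plus terms of form degree at least $p+2$.
Applying $\D$ to each term of $\D e$ therefore gives
\[
0=\D^2e=(\partial^2e+\nabla\partial e+\omega\partial e)
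+(-\partial\nabla e+Re)+\partial\omega e+\ldots
\]
The two equations are the parts of form degree $0$ and $2$.
\end{proof}

\subsection{The obstruction theorem}
Theorem \ref{intro_main} follows from the next identity by passing to cohomology.

\begin{theorem}\label{main}
For every $n$-representation of $A$ on $\E$ and every $l\geq1$,
\[
\sum_{i\text{ even}}\tr(R_i^l)=\sum_{i\text{ odd}}\tr(R_i^l)\in\Omega^{2l}(A).
\]
\end{theorem}

\begin{proof}
Set $T=\partial+\omega$. By Lemma \ref{components}, $T^2=-R+\omega^2$. Since
$\omega^2$ maps $E_i$ to $E_{i-2}$, the matrix $T^2$ is block triangular with
diagonal blocks $-R_i$. So $T^{2l}$ is block triangular with diagonal blocks
$(-R_i)^l$.

On the other hand, $T$ exchanges $E_\ev=E_0\oplus E_2\oplus\ldots$ and
$E_\odd=E_1\oplus E_3\oplus\ldots$. Call its two parts
$P\colon E_\ev\to E_\odd$ and $Q\colon E_\odd\to E_\ev$. Then $T^{2l}$ is
$(QP)^l$ on $E_\ev$ and $(PQ)^l$ on $E_\odd$, and \eqref{cyclic} gives
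\[
\sum_{i\text{ even}}\tr\bigl((-R_i)^l\bigr)=\tr\bigl((QP)^l\bigr)
=\tr\bigl((PQ)^l\bigr)=\sum_{i\text{ odd}}\tr\bigl((-R_i)^l\bigr).\qedhere
\]
\end{proof}

Note that no assumption on the rank of $\partial$ was made. The compatibility of
$\nabla$ with $\partial$ and the higher components of $\D$ were not used either.

\subsection{Application: $2$-representations}
For $n=2$, Lemma \ref{components} reads $R_0=-\omega\partial$ and
$R_1=-\partial\omega$. Hence \eqref{sylvester} gives
$\det(1+\frac1{2\pi}R_0)=\det(1+\frac1{2\pi}R_1)$, which proves Theorem 2 of
\cite{Jotz19}.

\begin{corollary}\label{two_term}
If $A$ has a $2$-representation on $E_0[0]\oplus E_1[1]$, then
$p_A(E_0)=p_A(E_1)$.
\end{corollary}

\begin{example}
The adjoint representation of $A$ is a $2$-representation on $A[0]\oplus TM[1]$
\cite{ArCr12,GrMe10}, so $p_A(A)=p_A(TM)$; see also \cite{Crainic00a}. An
infinitesimal ideal system in $A$, with underlying subbundles $J\subseteq A$ and
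$F_M\subseteq TM$, gives a $2$-representation of $A$ on $J[0]\oplus F_M[1]$
\cite{DrJoOr15}. Hence $p_A(J)=p_A(F_M)$, which is the obstruction to ideals
found in \cite{Jotz19}.
\end{example}

\section{Obstructions from the ranks}\label{finer_sec}
This section applies the proof of Theorem \ref{main} to the first few summands of
$\E$. Let $r_m$ be the largest rank of $\partial\colon E_m\to E_{m+1}$ at a point
of $M$. Since $r_m$ is at most the rank of either bundle, the following result
contains Theorem \ref{intro_finer}. The inverses in it exist because forms of
positive degree are nilpotent.

\begin{theorem}\label{finer}
For every $n$-representation of $A$ on $\E$ and $0\leq m\leq n-1$,
\begin{equation}\label{det_formula}
\prod_{i=0}^m\det\bigl(1+\tfrac1{2\pi}R_i\bigr)^{(-1)^{m-i}}
=\det\bigl(1-\tfrac1{2\pi}\,\partial\omega|_{E_{m+1}}\bigr),
\end{equation}
and this form has no component of degree greater than $2r_m$.
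\end{theorem}

\begin{proof}
On $E_0\oplus\ldots\oplus E_{m+1}$, let $T$ be $\partial+\omega$ on the summands
$E_0,\ldots,E_m$ and $\omega$ on $E_{m+1}$. By Lemma \ref{components}, $T^2$ is
block triangular with diagonal blocks
$-R_0,\ldots,-R_m,\partial\omega|_{E_{m+1}}$. With $P$ and $Q$ the two parts of
$T$ as before, \eqref{sylvester} gives
$\det(1-\frac1{2\pi}QP)=\det(1-\frac1{2\pi}PQ)$. Each side is the product of the
determinants of its diagonal blocks, and rearranging yields \eqref{det_formula}.

At a point of $M$, complete a basis of the image of $\partial$ to a basis of the
fibre of $E_{m+1}$. The matrix of $\partial\omega|_{E_{m+1}}$ then has at most
$r_m$ nonzero rows, and its entries are $2$-forms. This bounds the degree of the
right-hand side of \eqref{det_formula} by $2r_m$.
\end{proof}

\begin{example}\label{cp2}
Take $M=\mathbb{CP}^2$ and $A=TM$, with $E_0=E_3=TM$ and $E_1=E_2=M\times\R$.
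All the alternating sums in Theorem \ref{intro_main} are zero. However, by Theorem
\ref{intro_finer} with $m=0$, a $4$-representation on $\E$ would force the first
real Pontryagin class of $\mathbb{CP}^2$, which has degree $4$, to vanish. That
class is nonzero \cite[\S15]{MiSt74}, so no such representation exists.
\end{example}

\begin{thebibliography}{99}

\bibitem{ArCr12}
C.~Arias Abad and M.~Crainic, \emph{Representations up to homotopy of Lie
algebroids}, J. Reine Angew. Math. \textbf{663} (2012), 91--126.

\bibitem{Cohen73}
M.~M. Cohen, \emph{A course in simple-homotopy theory}, Graduate Texts in
Mathematics 10, Springer, 1973.

\bibitem{Crainic00a}
M.~Crainic, \emph{Chern characters via connections up to homotopy},
arXiv:math/0009229 (2000).

\bibitem{Crainic00b}
M.~Crainic, \emph{Connections up to homotopy and characteristic classes},
arXiv:math/0010085 (2000).

\bibitem{DrJoOr15}
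T.~Drummond, M.~Jotz Lean and C.~Ortiz, \emph{VB-algebroid morphisms and
representations up to homotopy}, Differential Geom. Appl. \textbf{40} (2015),
332--357.

\bibitem{Fernandes02}
R.~L. Fernandes, \emph{Lie algebroids, holonomy and characteristic classes},
Adv. Math. \textbf{170} (2002), 119--179.

\bibitem{GrMe10}
A.~Gracia-Saz and R.~A. Mehta, \emph{Lie algebroid structures on double vector
bundles and representation theory of Lie algebroids}, Adv. Math. \textbf{223}
(2010), 1236--1275.

\bibitem{Jotz19}
M.~Jotz Lean, \emph{Obstructions to representations up to homotopy and ideals},
arXiv:1905.10237 (2019).

\bibitem{McSi67}
H.~P. McKean and I.~M. Singer, \emph{Curvature and the eigenvalues of the
Laplacian}, J. Differential Geom. \textbf{1} (1967), 43--69.

\bibitem{Mehta14}
R.~A. Mehta, \emph{Lie algebroid modules and representations up to homotopy},
Indag. Math. \textbf{25} (2014), 1122--1134.

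\bibitem{MiSt74}
J.~W. Milnor and J.~D. Stasheff, \emph{Characteristic classes}, Annals of
Mathematics Studies 76, Princeton University Press, 1974.

\bibitem{Quillen85}
D.~Quillen, \emph{Superconnections and the Chern character}, Topology
\textbf{24} (1985), 89--95.

\end{thebibliography}

\end{document}
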